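\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{constr}[theorem]{Construction}

\let\eps=\varepsilon

\begin{document}
\title{Small angles and acute triangles in planar point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{distribution of angles, acute triangles, Tur\'an problems}

\begin{abstract}
In 1979 Conway, Croft, Erd\H{o}s, and Guy raised the problem of finding the least proportion $G(\alpha)$ of angles smaller than $\alpha$ in a large planar point set. We solve it for $\pi/3<\alpha<\pi/2$, where the answer is $5/12$, and find the exact minimum for every even number of points. For small $\alpha$ we show that $G(\alpha)$ lies between $0.91\alpha/\pi$ and $(1+o(1))\alpha/\pi$, improving a lower bound of order $\alpha^3$. We also obtain a partial result on their problem of maximizing the number of acute triangles. Among the $n$-point sets in which every point is the apex of an empty right angle, the maximum equals the number of edges in Tur\'an's tetrahedron-free triple system.
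\end{abstract}

\maketitle

\section{Introduction}

\subsection{Small angles}
All point sets in this article are finite subsets of the plane without three collinear points. An \emph{angle} of such a set $X$ consists of an \emph{apex} $x\in X$ and an unordered pair of further points $y,z\in X$. Its size is $\angle yxz\in(0,\pi)$. Thus $n$ points have $3\binom n3$ angles. Write $s_\alpha(X)$ for the number of angles of $X$ that are smaller than $\alpha$, and $s_\alpha(n)$ for the minimum of $s_\alpha(X)$ over all sets of $n$ points. By averaging over subsets one sees that $s_\alpha(n)/\binom n3$ is nondecreasing in $n$, so the limit
\[
G(\alpha)=\lim_{n\to\infty}\frac{s_\alpha(n)}{3\binom n3}
\]
exists.

This function and its counterpart for large angles were introduced by Conway, Croft, Erd\H{o}s, and Guy~\cite{CCEG}. They observed that $G(\alpha)=2/3$ for $\pi/2<\alpha<\pi$. Below $\pi/2$ they obtained estimates such as $G(\pi/3)\ge 1/3$ and, for small $\alpha$, a lower bound of order $\alpha^3$. To our knowledge, $G(\alpha)$ has not been determined for any $\alpha<\pi/2$. Our first result does this on the interval $(\pi/3,\pi/2)$.

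\begin{theorem}\label{thm:exact}
If $\pi/3<\alpha<\pi/2$, then
\[
s_\alpha(n)=\frac{n(n-2)(5n-8)}{24}
\]
for every even $n\ge 4$. In particular, $G(\alpha)=5/12$.
\end{theorem}

For smaller angles we prove bounds that differ by a small constant factor.

\begin{theorem}\label{thm:small}
If $k\ge2$ is an integer and $\pi/(k+1)<\alpha<\pi/k$, then
\[
\frac1{2k}+\frac{k+1}{6}\sin^2\frac{\pi}{2(k+1)}
\le G(\alpha)\le
\frac1k-\frac1{3k^2}.
\]
Consequently, as $\alpha\to0$ we have
\[
\Bigl(\frac12+\frac{\pi^2}{24}-o(1)\Bigr)\frac\alpha\pi
\le G(\alpha)\le
\bigl(1+o(1)\bigr)\frac\alpha\pi .
\]
\end{theorem}

Here $1/2+\pi^2/24=0.911\ldots$, so the order of magnitude of $G(\alpha)$ is linear. The two theorems also show that $G$ jumps at $\pi/3$, from at most $8/27$ to $5/12$.

\subsection{Acute triangles}
Another problem from~\cite{CCEG} concerns the number $a(X)$ of acute triangles spanned by $X$. A construction shows that asymptotically $5/9$ of all triangles can be acute, and the question is whether this is optimal. It has recently been discussed by Drivas and Retakh~\cite{DR} and by Bellec and Fritz~\cite{BF}, who ask how small the probability can be that three independent, identically distributed points form an obtuse triangle.

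No four points in the plane span four acute triangles. A positive answer would therefore follow from Tur\'an's conjecture~\cite{Tu} that a triple system on $n$ vertices without a tetrahedron has at most
\[
t(n)=
\begin{cases}
k^2(5k-3)/2 & \text{if } n=3k,\\
k(5k^2+2k-1)/2 & \text{if } n=3k+1,\\
k(k+1)(5k+2)/2 & \text{if } n=3k+2
\end{cases}
\]
edges. The best upper bounds on the proportion of acute triangles come from flag algebra computations for this conjecture. Jeong, Park, Im, Lee, and Yang~\cite{JPILY} proved the bound $0.557789$, and the value $0.55733$ is reported in~\cite{JLM}.

We show that $t(n)$ is an upper bound up to an explicit geometric correction. The \emph{cone} of an angle is the closed convex cone bounded by its two sides. For $x\in X$ let $\omega(x)$ be the minimum, over all rays starting at $x$, of the number of angles of size at most $\pi/2$ with apex $x$ whose cone contains the ray. Call $x$ \emph{exposed} if some closed right-angled sector with apex $x$ contains no other point of $X$. The bisector of such a sector shows that $\omega(x)=0$.

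\begin{theorem}\label{thm:acute}
Every set $X$ of $n\ge3$ points satisfies
\[
a(X)\le t(n)+\sum_{x\in X}\omega(x).
\]
Moreover, the maximum of $a(X)$ over all $n$-point sets whose points are all exposed is exactly $t(n)$.
\end{theorem}

The last statement covers sets in convex position. It also covers many others, for instance all subsets of the graph of a function with Lipschitz constant less than $1$. If every point is the apex of a closed right-angled sector containing $o(n)$ points, the theorem still gives $a(X)\le(5/9+o(1))\binom n3$. We stress that Theorem~\ref{thm:acute} does not settle the problem for arbitrary point sets, nor does it improve the numerical bounds above for them.

\subsection*{Organization}
Section~\ref{sec:thin} gives a lower bound on the number of triangles with a small angle. In Section~\ref{sec:small} we combine it with Tur\'an's theorem for graphs and prove Theorems~\ref{thm:exact} and~\ref{thm:small}. Section~\ref{sec:acute}, which can be read independently, proves Theorem~\ref{thm:acute}. We end with two open problems in Section~\ref{sec:remarks}.

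\section{Triangles with a small angle}\label{sec:thin}

Let $T_\alpha(X)$ denote the number of triangles spanned by $X$ that have at least one angle smaller than $\alpha$.

\begin{proposition}\label{prop:thin}
For every integer $m\ge2$ and every set $X$ of $n$ points we have
\[
T_{\pi/m}(X)\ge \frac{n(n^2-1)}6\cdot m\sin^2\frac\pi{2m}-\binom n2 .
\]
\end{proposition}

The proof follows the rank of each point while the direction of projection rotates through an angle of $\pi$. The ranks get reversed, and this forces their squared increments to be large. An energy bound of this kind for paths of permutations was proved by Rahman, Vir\'ag, and Vizer~\cite{RVV}. We need the following discrete Wirtinger inequality (cf.~\cite{FTT}).

\begin{fact}\label{f:wirtinger}
If the real numbers $r_0,\dots,r_m$ satisfy $r_m=-r_0$, then
\[
\sum_{j=0}^{m-1}(r_j-r_{j+1})^2\ge4\sin^2\frac\pi{2m}\sum_{j=0}^{m-1}r_j^2 .
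\]
\end{fact}

\begin{proof}[Proof of Fact~\ref{f:wirtinger}]
The map $(r_0,\dots,r_{m-1})\mapsto(r_1,\dots,r_{m-1},-r_0)$ is unitary, and its eigenvalues are the solutions of $\zeta^m=-1$. Each of them satisfies $|1-\zeta|\ge2\sin\frac\pi{2m}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
For every integer $j$ let $u_j$ be the unit vector with argument $\varphi+j\pi/m$, where $\varphi$ is chosen so that no $u_j$ is perpendicular to a line spanned by $X$. The sets
\[
K_j=\{v\colon \langle v,u_j\rangle>0>\langle v,u_{j+1}\rangle\}
\]
are open sectors of angle $\pi/m$, and $K_{j+m}=-K_j$. For distinct $x,y\in X$ there is a unique $j\in\{0,\dots,m-1\}$ with $y-x\in K_j\cup(-K_j)$. We call it the \emph{color} of the segment $xy$.

Give the angle $yxz$ the \emph{score} $1$ if $y-x$ and $z-x$ lie in the same sector, the score $-1$ if they lie in opposite sectors, and the score $0$ otherwise.

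\begin{claim}\label{clm:score}
The sum of all scores is at most $T_{\pi/m}(X)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:score}]
An angle of score $1$ is smaller than $\pi/m$. So it suffices to show that the three scores in any triangle add up to at most $1$. An angle has a nonzero score precisely when its two sides have the same color. Hence a triangle that is not monochromatic has at most one nonzero score. If all three sides have color $j$, name the vertices $x,y,z$ in increasing order of their inner product with $u_j$. Then $y-x$, $z-y$, and $z-x$ belong to $K_j$, and the scores at $x,y,z$ are $1,-1,1$.
\end{proof}

For $x\in X$ put
\[
n_j(x)=|\{y\in X\colon y-x\in K_j\}|
\]
and
\[
r_j(x)=|\{y\in X\colon\langle y-x,u_j\rangle>0\}|-\frac{n-1}2 .
\]
Then $r_j(x)-r_{j+1}(x)=n_j(x)-n_{j+m}(x)$ and $r_m(x)=-r_0(x)$. The scores of the angles with apex $x$ add up to
\begin{multline*}
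\sum_{j=0}^{m-1}\left[\binom{n_j(x)}2+\binom{n_{j+m}(x)}2-n_j(x)n_{j+m}(x)\right]\\
=\frac12\sum_{j=0}^{m-1}\bigl(r_j(x)-r_{j+1}(x)\bigr)^2-\frac{n-1}2 .
\end{multline*}
Claim~\ref{clm:score} and Fact~\ref{f:wirtinger} now give
\[
T_{\pi/m}(X)\ge2\sin^2\frac\pi{2m}\sum_{j=0}^{m-1}\sum_{x\in X}r_j(x)^2-\binom n2 .
\]
For fixed $j$, the numbers $r_j(x)$ are the numbers $i-(n-1)/2$ with $0\le i<n$, each occurring once. Their squares add up to $n(n^2-1)/12$, and the proposition follows.
\end{proof}

\section{The number of small angles}\label{sec:small}

\subsection{The construction}
The upper bounds come from the natural blow-up of a regular polygon, for which we claim no novelty.

\begin{constr}\label{con:polygon}
Given $k\ge2$ and $0<\alpha<\pi/k$, choose $\delta>0$ such that $\alpha<\pi/k-\delta$. On the unit circle take $k$ arcs of length $\delta$ with equally spaced midpoints, and place $h$ points on each of them.
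\end{constr}

\begin{lemma}\label{lem:upper}
If $k\ge2$ and $0<\alpha<\pi/k$, then for every positive integer $h$ we have
\[
s_\alpha(kh)\le k\binom h2(kh-2)-k\binom h3 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
In Construction~\ref{con:polygon}, the size of an angle $yxz$ is half the length of the arc between $y$ and $z$ that avoids $x$. If $y$ and $z$ lie on different short arcs, then $\angle yxz\ge\pi/k-\delta/2>\alpha$. There remain $k\binom h2(kh-2)$ angles. For $k\binom h3$ of them, $x$ lies between $y$ and $z$ on their common short arc, and then $\angle yxz\ge\pi-\delta/2>\alpha$.
\end{proof}

\subsection{The lower bounds}
Let $0<\alpha<\pi/2$, and let $N_\alpha(X)$ be the number of angles of $X$ that are smaller than $\alpha$ or larger than $\pi-\alpha$. Whether an angle is counted here depends only on the lines containing its sides, which makes Tur\'an's theorem efficient.

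\begin{lemma}\label{lem:turan}
Let $\pi/(k+1)<\alpha<\pi/2$ and let $X$ be a set of $n$ points. Then
\[
N_\alpha(X)\ge \frac{n(n-1)^2}{2k}-\binom n2 .
\]
If $k=2$ and $n$ is even, then $N_\alpha(X)\ge n(n-2)^2/4$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:turan}]
Fix $x\in X$ and join two points $y,z\in X\setminus\{x\}$ if $\alpha\le\angle yxz\le\pi-\alpha$. Among any $k+1$ lines through $x$, two meet at an angle of at most $\pi/(k+1)<\alpha$. So this graph is $K_{k+1}$-free. By Tur\'an's theorem~\cite{Tu}, it has at least as many nonadjacent pairs as the balanced complete $k$-partite graph on $n-1$ vertices. This number is at least $(n-1)^2/(2k)-(n-1)/2$. For $k=2$ and even $n$ it equals
\[
\binom{n/2}2+\binom{n/2-1}2=\frac{(n-2)^2}4 .
\]
It remains to sum over $x$.
\end{proof}

The next lemma removes the angles close to $\pi$ from this count.

\begin{lemma}\label{lem:combine}
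If $0<\alpha<\pi/2$, then $2s_\alpha(X)\ge N_\alpha(X)+T_\alpha(X)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:combine}]
All three quantities are sums over triangles, so we may assume $|X|=3$. If some angle exceeds $\pi-\alpha$, then the other two are smaller than $\alpha$, and the inequality reads $4\ge3+1$. Otherwise $N_\alpha(X)=s_\alpha(X)\ge T_\alpha(X)$.
\end{proof}

For $k=2$ the resulting count is a geometric analogue of Goodman's bound~\cite{Go} on monochromatic triangles.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $X$ be a set of $n=2h$ points. Every triangle has an angle of size at most $\pi/3<\alpha$, so $T_\alpha(X)=\binom n3$. Lemmas~\ref{lem:turan} and~\ref{lem:combine} yield
\[
s_\alpha(X)\ge\frac{n(n-2)^2}8+\frac{n(n-1)(n-2)}{12}=\frac{n(n-2)(5n-8)}{24}.
\]
Conversely, Lemma~\ref{lem:upper} with $k=2$ gives
\[
s_\alpha(n)\le2\binom h2(2h-2)-2\binom h3=\frac{h(h-1)(5h-4)}3=\frac{n(n-2)(5n-8)}{24}.
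\]
Dividing by $3\binom n3$ and passing to the limit we obtain $G(\alpha)=5/12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
By Lemma~\ref{lem:upper}, for $n$ divisible by $k$ we have
\[
s_\alpha(n)\le\Bigl(\frac1k-\frac1{3k^2}\Bigr)\frac{n^3}2+O(n^2),
\]
which proves the upper bound. For the lower bound let $X$ be any set of $n$ points. Since $T_\alpha(X)\ge T_{\pi/(k+1)}(X)$, Proposition~\ref{prop:thin} with $m=k+1$ and Lemmas~\ref{lem:turan} and~\ref{lem:combine} imply
\[
s_\alpha(X)\ge\Bigl(\frac1{2k}+\frac{k+1}6\sin^2\frac\pi{2(k+1)}\Bigr)\frac{n^3}2-O(n^2).
\]
The asymptotic statement follows by letting $k\to\infty$. The values $\alpha=\pi/k$ are covered because $G$ is nondecreasing.
\end{proof}

\section{Acute triangles}\label{sec:acute}

An acute triangle has three acute angles and every other triangle has two. So a set $X$ of $n$ points has exactly
\begin{equation}\label{eq:acuteangles}
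2\binom n3+a(X)
\end{equation}
acute angles. We estimate this number by splitting the angles according to how many points they enclose. Fix an integer $k$ with $1\le k<n$. An angle is \emph{heavy} if the interior of its cone contains at least $k$ points of $X$, and \emph{light} otherwise. We say that $X$ is \emph{generic} if it has no right angle and no four points on a circle. The main step is the following.

\begin{proposition}\label{prop:heavy}
A generic set of $n$ points has at most $3\binom{n-k}3$ heavy acute angles.
\end{proposition}

We prove this by comparing cones with discs. Throughout the next two subsections $X$ is a generic set of $n$ points. A triangle is \emph{deep} if the interior of its circumscribed disc contains at least $k$ points of $X$.

\subsection{Two counting identities}
Obtaining such counts from identities that hold in every subset is a standard idea, see Clarkson and Shor~\cite{CS} and G\"artner and Welzl~\cite{GW}. Lemma~\ref{lem:deep} below is a form of the known relation between higher order Voronoi diagrams and the numbers of points cut off by lines (see Lee~\cite{Lee}). We include the short proofs. Write $j_+=\max\{j,0\}$, and let binomial coefficients with a negative lower entry be zero.

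\begin{fact}\label{f:binomial}
There are real numbers $c_2,c_3,\dots$ such that for every integer $j\ge0$ we have
\begin{gather*}
\sum_{r\ge2}c_r\binom jr=\binom{(j-k)_+}3,\qquad
\sum_{r\ge2}c_r\binom j{r-2}=(j-k)_+,\\
\sum_{r\ge2}c_r\binom j{r-3}=
\begin{cases}1&\text{if } j\ge k,\\0&\text{if } j<k.\end{cases}
\end{gather*}
\end{fact}

\begin{proof}[Proof of Fact~\ref{f:binomial}]
Every function on the nonnegative integers can be written as $\sum_{r\ge0}c_r\binom jr$. The function $\binom{(j-k)_+}3$ vanishes at $0$ and $1$, so in its expansion $c_0=c_1=0$. The other two formulae are the second and third forward differences of the first.
\end{proof}

For a triangle $\tau$ let $W(\tau)$ be the number of points of $X$ in the interior of its circumscribed disc.

\begin{lemma}\label{lem:deepacute}
There are at most $\binom{n-k}3$ deep acute triangles.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:deepacute}]
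For a pair $e\subseteq X$ let $U(e)$ be the number of points in the interior of the disc with diameter $e$. Every set $R\subseteq X$ of $r\ge2$ points has a unique smallest enclosing disc. As $X$ is generic, the points of $R$ on its boundary are either the two ends of a diameter or the three vertices of an acute triangle. Conversely, a disc that contains $R$ and is determined in one of these two ways by points of $R$ is the smallest enclosing disc. Hence
\[
\sum_e\binom{U(e)}{r-2}+\sum_{\tau\text{ acute}}\binom{W(\tau)}{r-3}=\binom nr
\]
for all $r\ge2$. Multiplying by $c_r$ and summing, we find that the number of deep acute triangles is $\binom{n-k}3-\sum_e(U(e)-k)_+$.
\end{proof}

\begin{lemma}\label{lem:deep}
The number of heavy angles exceeds the number of deep triangles by exactly $2\binom{n-k}3$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:deep}]
For $R\subseteq X$ with $|R|=r\ge2$ let $h(R)$ be the number of ordered pairs $(x,y)$ of distinct points of $R$ such that the rest of $R$ lies to the left of the directed line $xy$. We claim that exactly $h(R)-2$ triangles spanned by $R$ have a circumscribed disc containing $R$. For $r=2$ both numbers vanish. For $r\ge3$ the number $h(R)$ counts the vertices of the convex hull of $R$. The triangles in question are the projections of the upper facets of the convex hull of $\{(p,|p|^2)\colon p\in R\}$. They triangulate the convex hull of $R$ and use only its vertices, which proves the claim.

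Let $\ell(x,y)$ be the number of points of $X$ to the left of the directed line $xy$. Summing over all $R$ of size $r$ we get
\[
\sum_{(x,y)}\binom{\ell(x,y)}{r-2}-\sum_\tau\binom{W(\tau)}{r-3}=2\binom nr .
\]
By Fact~\ref{f:binomial}, the sum $\sum_{(x,y)}(\ell(x,y)-k)_+$ therefore exceeds the number of deep triangles by $2\binom{n-k}3$.

Finally, each angle can be written in exactly one way as $yxz$ with $z$ to the left of $xy$. For fixed $(x,y)$ these angles enclose $0,1,\dots,\ell(x,y)-1$ points, so $(\ell(x,y)-k)_+$ of them are heavy.
\end{proof}

\subsection{From discs to cones}
The next lemma is proved by moving the points continuously and observing what happens when four of them become concyclic. Such motions have been used to count circles before, for instance by Ardila~\cite{Ar}. In the motion we choose, all changes go in the same direction.

\begin{lemma}\label{lem:motion}
For every $x\in X$, the number of deep triangles with an obtuse angle at $x$ is at most the number of heavy obtuse angles with apex $x$.
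\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:motion}]
Take $x$ as the origin and write every other point as $y=\rho_yu_y$, where $\rho_y>0$ and $|u_y|=1$. For $0\le t\le1$ move $y$ to $\rho_y(t)u_y$, where
\[
\rho_y(t)=(1-t)\rho_y+t .
\]
This motion affects neither the sizes of the angles with apex $x$ nor the points they enclose. Let $D_t(y,z)$ be the open disc whose boundary passes through $x$ and the positions of $y$ and $z$ at time $t$. Let $q(t)$ count the pairs $\{y,z\}$ such that $\angle yxz$ is obtuse and $D_t(y,z)$ contains at least $k$ of the moving points.

The number $q(0)$ is the first quantity in the lemma. At time $1$ all moving points are on the unit circle, and $D_1(y,z)$ meets this circle in the shorter open arc between $u_y$ and $u_z$. So $q(1)$ is the second quantity, and we have to prove $q(0)\le q(1)$.

An open disc with the origin on its boundary has the form
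\[
\{\rho u\colon |u|=1,\ 0<\rho<\langle v,u\rangle\}
\]
for some vector $v$. In particular, it lies in an open half-plane bounded by a line through the origin. Thus one of three moving points can lie in the disc of the other two only if all three lie in such a half-plane. We can then name them $y,w,z$ so that $u_w=\lambda u_y+\mu u_z$ with $\lambda,\mu>0$. Set
\[
L(t)=\lambda\rho_y(t)+\mu\rho_z(t)-\rho_w(t).
\]
The above description of discs shows that at time $t$
\begin{equation}\label{eq:flip}
\begin{aligned}
w\in D_t(y,z)&\iff L(t)>0,\\
z\in D_t(y,w)&\iff L(t)<0\iff y\in D_t(w,z).
\end{aligned}
\end{equation}
The function $L$ is affine. We have $L(0)\ne0$ because $X$ is generic, and $L(1)=\lambda+\mu-1>0$ by the triangle inequality. So $L$ has at most one zero in $[0,1]$, and at such a zero it passes from negative to positive.

The position of this zero determines the ratio $L(0)/L(1)$. The ratio is a linear form in the initial radii that involves exactly $\rho_y$, $\rho_w$, and $\rho_z$, so different triples give different linear forms. After a slight change of the initial radii, which does not alter $q(0)$ or $q(1)$, we may therefore assume that no two triples have a common zero.

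Now consider a time $t_0$ at which the function $L$ of the triple $y,w,z$ vanishes. The discs $D_{t_0}(y,z)$, $D_{t_0}(y,w)$, and $D_{t_0}(w,z)$ coincide. Let $j$ be the number of moving points they contain. By~\eqref{eq:flip}, the three discs contain $j,\,j+1,\,j+1$ points just before $t_0$, and $j+1,\,j,\,j$ points just after $t_0$. No other disc gains or loses a point.

If $j\ne k-1$, then $q$ does not change. If $j=k-1$, the pair $\{y,z\}$ reaches the threshold $k$, while $\{y,w\}$ and $\{w,z\}$ drop below it. Since
\[
\angle yxw+\angle wxz=\angle yxz<\pi,
\]
at most one of the two angles on the left is obtuse, and if one of them is, then so is $\angle yxz$. In all cases $q$ is at least as large after $t_0$ as before, whence $q(0)\le q(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:heavy}]
Summing Lemma~\ref{lem:motion} over $x$ shows that there are at least as many heavy obtuse angles as deep obtuse triangles. By Lemma~\ref{lem:deep}, the number of heavy acute angles therefore exceeds the number of deep acute triangles by at most $2\binom{n-k}3$. Now apply Lemma~\ref{lem:deepacute}.
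\end{proof}

\subsection{Proof of Theorem~\ref{thm:acute}}
We begin with the upper bound. A sufficiently small perturbation of $X$ keeps acute triangles acute and obtuse angles obtuse. Moreover, a cone that avoids a given direction continues to avoid it. So the perturbation does not decrease $a(X)$ and does not increase any $\omega(x)$, and we may assume that $X$ is generic.

Fix $x\in X$ and a ray attaining $\omega(x)$. Rotating the ray slightly if necessary, we may suppose that it passes through no further point of $X$. List the other points as $y_1,\dots,y_{n-1}$ in counterclockwise order around $x$, starting from the ray. If $i<j$ and the cone of the angle $y_ixy_j$ does not contain the ray, then it encloses exactly $j-i-1$ points. Hence the number of light acute angles with apex $x$ is at most
\[
\omega(x)+\sum_{d=1}^k(n-1-d)=\omega(x)+k(n-1)-\binom{k+1}2 .
\]
Together with~\eqref{eq:acuteangles} and Proposition~\ref{prop:heavy} this gives $a(X)\le M+\sum_{x\in X}\omega(x)$, where
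\[
M=n\left(k(n-1)-\binom{k+1}2\right)+3\binom{n-k}3-2\binom n3 .
\]
We take $k=\lfloor n/3\rfloor$. For $n=3k$, $3k+1$, and $3k+2$, respectively, $M$ equals
\begin{align*}
\tfrac12\cdot3k^2(5k-3)-k^2(5k-3)&=\tfrac12k^2(5k-3),\\
\tfrac12k(3k+1)(5k-1)-5k^3&=\tfrac12k(5k^2+2k-1),\\
\tfrac12k(3k+2)(5k+1)-k^2(5k+3)&=\tfrac12k(k+1)(5k+2).
\end{align*}
Thus $M=t(n)$, which proves the inequality.

It remains to exhibit $n$ exposed points spanning $t(n)$ acute triangles. We use a version of the known construction with three clusters (see~\cite{CCEG,DR}).

\begin{constr}\label{con:arcs}
Fix $n$ and let $\eps>0$ be small. Put $p_1=(0,0)$, $p_2=(1,0)$, and $p_3=(1/2,\eps^{-2})$, with indices read modulo $3$. Write $n=n_1+n_2+n_3$ with summands differing by at most one. Let $V_i$ consist of $n_i$ equally spaced points on the circle with center $p_{i+1}$ through $p_i$, the first of which is $p_i$. The distance between consecutive points is $\eps^3$ in $V_1$ and $V_2$, and $\eps^4$ in $V_3$.
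\end{constr}

In what follows the implied constants depend only on $n$. The chords of $V_1$ are vertical up to an angle of $O(\eps^3)$, and the chords of $V_2$ and $V_3$ are horizontal up to an angle of $O(\eps^2)$.

The base angles of the triangle $p_1p_2p_3$ are $\pi/2-\arctan(\eps^2/2)$. Moving each vertex within its cluster changes the angles by $O(\eps^3)$. So every triangle with one vertex in each cluster is acute.

Next consider distinct $u,u'\in V_i$ and $v\in V_{i+1}$, and let $e$ be a unit vector parallel to $u-u'$. The angle at $v$ is small. As $p_{i+1}$ lies on the perpendicular bisector of $uu'$, the other two angles are acute if and only if
\[
|\langle v-p_{i+1},e\rangle|<|u-u'|/2 .
\]
For $i=1$ and $i=3$, the vector $v-p_{i+1}$ has length $O(\eps^3)$ and is zero or perpendicular to $e$ up to an angle of $O(\eps^2)$. So the left side is $O(\eps^5)$, while the right side is at least $\eps^4/2$. For $i=2$ the left side is $O(\eps^4)$ and the right side is at least $\eps^3/2$. Hence all these triangles are acute, and we have found
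\[
n_1n_2n_3+\binom{n_1}2n_2+\binom{n_2}2n_3+\binom{n_3}2n_1=t(n)
\]
acute triangles.

Finally, the closed right-angled sectors with bisecting directions $(-1,0)$, $(0,-1)$, and $(0,1)$ show that the points of $V_1$, $V_2$, and $V_3$, respectively, are exposed. All these properties survive a small perturbation, by which we can remove any collinear triples. This completes the proof of Theorem~\ref{thm:acute}. \qed

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:exact} says that Construction~\ref{con:polygon} is optimal for $k=2$. We know of no better configuration for any larger $k$. The first open case is $\pi/4<\alpha<\pi/3$, where Theorem~\ref{thm:small} gives $0.264<G(\alpha)\le8/27$.

\begin{problem}
Is $G(\alpha)=(3k-1)/(3k^2)$ whenever $k\ge3$ and $\pi/(k+1)<\alpha<\pi/k$? Is it at least true that $G(\alpha)=(1+o(1))\alpha/\pi$ as $\alpha\to0$?
\end{problem}

Proposition~\ref{prop:heavy} holds for every generic set, and the correction term in Theorem~\ref{thm:acute} arises only from the light angles. It cannot be removed one apex at a time. If $x$ is the center of a regular pentagon and the other points are divided equally among small neighborhoods of the five corners, then for $k=\lfloor n/3\rfloor$ the proportion of light acute angles among the angles at $x$ tends to $26/45$, which exceeds $5/9$. A proof along our lines for all point sets would have to balance such apices against the others.

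\begin{problem}
Does $a(X)\le t(n)$ hold for every set $X$ of $n$ points in the plane?
\end{problem}

A negative answer would disprove Tur\'an's conjecture on the tetrahedron in its exact form.

\begin{thebibliography}{99}

\bibitem{Ar}
F.~Ardila, \emph{The number of halving circles}, Amer. Math. Monthly \textbf{111} (2004), 586--591.

\bibitem{BF}
P.~C.~Bellec and T.~Fritz, \emph{Optimizing over iid distributions and the Beat the Average game}, arXiv:2412.15179.

\bibitem{CS}
K.~L.~Clarkson and P.~W.~Shor, \emph{Applications of random sampling in computational geometry, II}, Discrete Comput. Geom. \textbf{4} (1989), 387--421.

\bibitem{CCEG}
J.~H.~Conway, H.~T.~Croft, P.~Erd\H{o}s, and M.~J.~T.~Guy, \emph{On the distribution of values of angles determined by coplanar points}, J. London Math. Soc. (2) \textbf{19} (1979), 137--143.

\bibitem{DR}
T.~D.~Drivas and M.~Retakh, \emph{How doth the random triangle}, arXiv:2508.18414.

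\bibitem{FTT}
K.~Fan, O.~Taussky, and J.~Todd, \emph{Discrete analogs of inequalities of Wirtinger}, Monatsh. Math. \textbf{59} (1955), 73--90.

\bibitem{GW}
B.~G\"artner and E.~Welzl, \emph{A simple sampling lemma: analysis and applications in geometric optimization}, Discrete Comput. Geom. \textbf{25} (2001), 569--590.

\bibitem{Go}
A.~W.~Goodman, \emph{On sets of acquaintances and strangers at any party}, Amer. Math. Monthly \textbf{66} (1959), 778--783.

\bibitem{JLM}
D.~James, B.~Lidick\'y, and D.~Mubayi, \emph{Weighted Tur\'an densities for hypergraphs}, arXiv:2610.39085.

\bibitem{JPILY}
G.~Jeong, S.~Park, S.~Im, J.~Lee, and H.~Yang, \emph{A new upper bound for the Tur\'an density of the tetrahedron}, arXiv:2609.27495.

\bibitem{Lee}
D.~T.~Lee, \emph{On $k$-nearest neighbor Voronoi diagrams in the plane}, IEEE Trans. Comput. \textbf{31} (1982), 478--487.

\bibitem{RVV}
M.~Rahman, B.~Vir\'ag, and M.~Vizer, \emph{Geometry of permutation limits}, Combinatorica \textbf{39} (2019), 933--960.

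\bibitem{Tu}
P.~Tur\'an, \emph{On an extremal problem in graph theory} (Hungarian), Mat. Fiz. Lapok \textbf{48} (1941), 436--452.

\end{thebibliography}

\end{document}
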